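\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[T1]{fontenc}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}

\begin{document}
\title[The shape theorem on graphs of polynomial growth]{Necessary and sufficient conditions for the shape theorem on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
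\subjclass[2020]{60K35, 20F69, 37A30, 53C17}
\keywords{First passage percolation, nilpotent groups, shape theorem, invariant random metrics}

\begin{abstract}
We determine exactly when first passage percolation with i.i.d.\ weights in $[0,\infty]$, on a vertex-transitive graph of polynomial growth of degree $D\geq2$, obeys a shape theorem with a Carnot--Carath\'eodory limit. Assuming that the finite weights are supercritical, this happens if and only if the atom at $0$ is smaller than $p_c$ and the least weight $Y$ at a vertex satisfies $\E[Y^D;Y<\infty]<\infty$. If the moment condition is dropped, the limit persists off sets of arbitrarily small density. Both results rest on a necessary and sufficient criterion for ergodic random metrics that involves no integrability. We also show that the Lorentz space $L^{D,1}$ is the sharp condition for stationary weights bounded away from zero, and we construct bounded ergodic weights on the Heisenberg group whose rescaled distance along the centre oscillates forever.
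\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

First passage percolation (FPP) deforms a graph by giving random lengths to its edges, and one wants to know what the resulting space looks like from far away. For Cayley graphs of virtually nilpotent groups, Benjamini and Tessera \cite{BT} proved that it looks like a Carnot group with a deterministic Carnot--Carath\'eodory metric. They assume that the lengths are i.i.d.\ with an exponential moment, and that the expected distance dominates a multiple of the word metric. The purpose of this paper is to replace these hypotheses by necessary and sufficient ones, on every transitive graph of polynomial growth.

Throughout, $X=(V,E)$ is an infinite, connected, locally finite, simple, vertex-transitive graph of polynomial growth. We write $k$ for its degree, $d$ for its metric, $B(x,r)$ and $S(x,r)$ for its balls and spheres, and $p_c$ for its bond percolation threshold. We fix an origin $o$ and put $|x|=d(o,x)$. There is an integer $D\geq1$ such that $cr^D\leq|B(x,r)|\leq Cr^D$ for $r\geq1$. The letters $c,C$ denote positive constants that may change from line to line.

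Given weights $\omega:E\to[0,\infty]$, let $d_\omega(x,y)$ be the infimum of the total weight of a path from $x$ to $y$. When the weights are i.i.d.\ with law $\nu$, we let $Y$ be the minimum of $k$ independent variables of law $\nu$. Our model is the following classical result.

\begin{thmm}[Cox--Durrett \cite{CD}, Kesten \cite{Ke}]
On the standard lattice $\Z^D$, $D\geq2$, let $\nu$ be a law on $[0,\infty)$. There is a norm such that a.s.\ $d_\omega(0,x)/\|x\|\to1$ as $x\to\infty$ if and only if $\nu(\{0\})<p_c$ and $\E Y^D<\infty$.
\end{thmm}

\subsection{Graphs of polynomial growth and Carnot groups}

By Trofimov's theorem \cite{Tr}, $\mathrm{Aut}(X)$ preserves a partition of $V$ into finite blocks, on which it induces a finitely generated virtually nilpotent group with finite stabilisers. A torsion-free nilpotent subgroup of finite index acts freely on the blocks, with finitely many orbits. We can therefore fix
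\begin{itemize}
\item a group $H\leq\mathrm{Aut}(X)$, with a homomorphism onto a finitely generated torsion-free nilpotent group $\Gamma$;
\item an $H$-equivariant map $\pi:V\to\Gamma$ with finite fibres and $\pi(o)=1$, where $H$ acts on $\Gamma$ by left translations.
\end{itemize}
Any such data will do. For a Cayley graph one may take $H=\Gamma$ to be a finite index subgroup. The map $\pi$ is a quasi-isometry for a fixed left-invariant word metric $d_\Gamma$, whose balls we denote by $B_\Gamma(x,r)$.

Let $N$ be the Carnot group associated with $\Gamma$. Its Lie algebra is the graded algebra of the Malcev Lie algebra of $\Gamma$, and its first layer is $\m=(\Gamma/[\Gamma,\Gamma])\otimes\R$. Identifying the two Lie algebras linearly, compatibly with the lower central series, gives a map $q:\Gamma\to N$. For $x\in V$ we abbreviate $q(\pi(x))$ to $q(x)$.

A norm $\varphi$ on $\m$ defines a left-invariant Carnot--Carath\'eodory metric $d_\varphi$ on $N$: one minimises $\int\varphi(\dot\gamma)$ over the Lipschitz curves whose left-translated derivative $\dot\gamma$ lies in $\m$. These metrics are proper, geodesic and mutually bi-Lipschitz equivalent, and the dilation $\delta_t$ of $N$ multiplies them by $t$.

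\begin{defn}
Let $W\subset V$ be a nonempty random set with $H$-invariant law, on which $d_\omega$ is finite. The \emph{shape theorem holds on $W$} if there is a deterministic norm $\varphi$ on $\m$ such that, almost surely,
\begin{equation}\label{eq:shape}
\max_{x,y\in W\cap B(o,n)}\big|d_\omega(x,y)-d_\varphi(q(x),q(y))\big|=o(n).
\end{equation}
\end{defn}

Such a set $W$ has no holes of linear size (Lemma \ref{lem:dense}). Hence \eqref{eq:shape} implies that, for $u\in W$, the spaces $(W,d_\omega/n,u)$ converge to $(N,d_\varphi,1)$ in the pointed Gromov--Hausdorff topology. This is the conclusion of the main theorem of \cite{BT}.

\subsection{The case of the Heisenberg group}

We begin with an example. Let $X$ be the Cayley graph of the discrete Heisenberg group $\HH(\Z)$ for its standard generators $\ga,\gb$. Then $k=D=4$, $N=\HH(\R)$, and $q$ is the inclusion. Write $B_\omega$ and $B_{cc}$ for the balls of $d_\omega$ and of a metric $d_{cc}$.

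\begin{thm}\label{thm:Heis}{\bf (Limit shape on the Heisenberg group)}
For i.i.d.\ weights with law $\nu$ on $[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item There is a Carnot--Carath\'eodory metric $d_{cc}$ on $\HH(\R)$ such that a.s., for every $\eps>0$ and all large $t$,
$$B_{cc}(1,(1-\eps)t)\cap\HH(\Z)\subset B_\omega(1,t)\subset B_{cc}(1,(1+\eps)t).$$
\item $\nu(\{0\})<p_c$ and $\E Y^4<\infty$.
\end{enumerate}
\end{thm}

Here $\E Y^4$ is finite as soon as $\nu$ has a finite mean.

\subsection{The general result for independent weights}

For $t<\infty$, call an edge \emph{$t$-open} if $\omega(e)\leq t$. Call it \emph{$\infty$-open} if $\omega(e)<\infty$. When the $t$-open edges are supercritical they have a unique infinite cluster, denoted by $\CC_t$. If $\nu(\{\infty\})=0$ then $\CC_\infty=V$. Recall that $p_c<1$ when $D\geq2$.

\begin{thm}\label{thm:main}{\bf (Sharp shape theorem)}
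Let $D\geq2$, and let the weights be i.i.d.\ with a law $\nu$ on $[0,\infty]$ such that $\nu([0,\infty))>p_c$. The shape theorem holds on $\CC_\infty$ if and only if
$$\nu(\{0\})<p_c\qquad\text{and}\qquad\E[Y^D;Y<\infty]<\infty.$$
If the first condition holds and the second fails, then a.s.\ the spaces $(\CC_\infty,d_\omega/n,u)$, for $u\in\CC_\infty$, do not converge in the pointed Gromov--Hausdorff topology to any geodesic space.
\end{thm}

The case $D=1$ is settled in \S\ref{sec:linear}. When the moment condition fails, the limit is still present, and it is only obscured by a sparse set of vertices.

\begin{thm}\label{thm:nomoment}{\bf (Shape theorem without moments)}
Let $D\geq2$, and let the weights be i.i.d.\ with $\nu(\{0\})<p_c<\nu([0,\infty))$. There is a norm $\varphi$ such that the shape theorem holds on $\CC_M$ with norm $\varphi$, for every $M<\infty$ with $\nu([0,M])>p_c$. Moreover a.s., for every $u\in\CC_\infty$ and $\eps>0$, all but $o(n^D)$ vertices $x\in\CC_\infty\cap B(o,n)$ satisfy
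$$|d_\omega(u,x)-d_\varphi(q(u),q(x))|\leq\eps n.$$
\end{thm}

Here $d_\omega$ is always computed in the whole graph. On the standard lattice $\Z^D$, shape theorems without moments are due to Cox and Durrett \cite{CD} and Kesten \cite{Ke} for finite weights, and to Cerf and Th\'eret \cite{CT} in general; see also \cite{GM}. Taking $\nu$ supported on $\{1,\infty\}$ gives the scaling limit of the chemical distance in supercritical percolation. This limit was anticipated by Gorski and Procaccia \cite{GP}, and obtained for Cayley graphs by Coletti and de Lima \cite{CL}.

\subsection{Invariant random metrics}

Let $H$ act ergodically by measure-preserving transformations on $(\Omega,P)$. An \emph{invariant random metric} (IRM) consists of a nonempty random set $W=W_\omega\subset V$ and a finite pseudo-metric $d_\omega$ on it, such that $W_{h\omega}=hW_\omega$ and $d_{h\omega}(hx,hy)=d_\omega(x,y)$ for $h\in H$. \emph{Ergodic weights} are weights that are equivariant in the same sense. If only a finite index overgroup of $H$ acts ergodically, the results below apply to each of the finitely many ergodic components of $H$.

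Benjamini and Tessera ask which IRM have a Carnot--Carath\'eodory scaling limit. The answer is as follows.

\begin{thm}\label{thm:criterion}{\bf (Criterion for the shape theorem)}
An IRM satisfies the shape theorem on $W$ if and only if a.s., for every $u\in W$, the following hold as $v\to\infty$ in $W$:
\begin{itemize}
\item[(L)] $0<\liminf d_\omega(u,v)/d(u,v)\leq\limsup d_\omega(u,v)/d(u,v)<\infty$;
\item[(M)] $\inf_{w\in W}\max\{d_\omega(u,w),d_\omega(w,v)\}=(\frac12+o(1))\,d_\omega(u,v)$.
\end{itemize}
For FPP with finite ergodic weights and $W=V$, {\rm (L)} implies {\rm (M)}.
\end{thm}

Let us compare this with earlier work. Cantrell and Furman \cite{CF} proved the shape theorem on virtually nilpotent groups for ergodic inner metrics that are uniformly bi-Lipschitz to a word metric. The strongest previous result known to us is that of Coletti and de Lima \cite{CL}. They assume the lower bound in (L), an asymptotic innerness condition, and a tail estimate
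$$P(d_\omega(o,x)\geq t)\leq g(t)\quad\text{for all $x$ and all $t>\beta|x|$},\qquad\int_1^\infty t^{D-1}g(t)\,dt<\infty.$$
Both papers also treat asymmetric cocycles, which we do not consider. For metrics, Theorem \ref{thm:criterion} replaces the tail estimate by the qualitative upper bound in (L), which the estimate implies by the Borel--Cantelli lemma. No integrability remains, and $W$ may be a proper subset. These two features are what Theorem \ref{thm:nomoment} requires. For finite i.i.d.\ weights on a Cayley graph, one could also approach the sufficiency in Theorem \ref{thm:main} by verifying the tail estimate of \cite{CL}.

The proof of Theorem \ref{thm:criterion} has two steps. We first show that (L) makes $d_\omega$ agree, up to $o(n)$, with a bi-Lipschitz IRM defined on all of $\Gamma$. We then identify the scaling limits of the latter. As in \cite{CF}, this uses Kingman's theorem along horizontal lines and the differentiability of horizontal curves. The use of the ergodic theorem to move the base point also appears in \cite{Bo,CF,CL}.

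\subsection{Stationary weights}

On $\Z^D$, Boivin \cite{Bo} and Bj\"orklund \cite{Bj} proved shape theorems under an integrability condition in the Lorentz space $L^{D,1}$, which is optimal for cocycles \cite{BDD}. Cantrell and Furman \cite{CF} raise the possibility of relaxing their boundedness assumption on nilpotent groups. The same Lorentz space turns out to be the right one, with $D$ the degree of growth.

\begin{thm}\label{thm:Lorentz}{\bf (Sharp integrability)}
Let $\nu$ be a law on $[a,\infty)$, where $a>0$. The shape theorem holds on $V$ for all ergodic weights in which each $\omega(e)$ has law $\nu$ if and only if
$$\int_0^\infty\nu((t,\infty))^{1/D}\,dt<\infty.$$
\end{thm}

The lower bound on the weights can be replaced by the lower bound in (L); see Proposition \ref{prop:Lorentz}. On $\Z^D$ no lower bound is needed if one accepts a seminorm as the limit. In the Heisenberg group this is false, even under the lower bound in expectation used in \cite{BT}. Let $\gc=[\ga,\gb]$ be the generator of the centre.

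\begin{thm}\label{thm:centre}{\bf (Fluctuations along the centre)}
On the Cayley graph of $\HH(\Z)$ there are ergodic weights with values in $(0,1]$ such that $\E d_\omega\geq\alpha d$ for some $\alpha>0$, and a.s.
$$0=\liminf_{m\to\infty}\frac{d_\omega(1,\gc^m)}{|\gc^m|}<\limsup_{m\to\infty}\frac{d_\omega(1,\gc^m)}{|\gc^m|}.$$
\end{thm}

The IRM $d+d_\omega$ then lies between $d$ and $2d$, and a.s.\ falls below its expectation by a linear amount along a sequence in the centre. The concentration discussed in the last section of \cite{BT} is therefore not a consequence of ergodicity and bi-Lipschitz bounds.

\section{Scaling limits of invariant random metrics: proof of Theorem \ref{thm:criterion}}

\subsection{Preliminaries}

For $x_n\in\Gamma$ or $x_n\in V$, write $x_n\leadsto z$ if $\delta_{1/n}q(x_n)\to z$ in $N$. The index $n$ may run along a subsequence. The first three facts below are part of Pansu's description of the asymptotic cone \cite{Pa,Br}; see also \cite[\S2.1]{CF}. The fourth is his differentiability theorem for curves \cite{Pa2}.
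\begin{itemize}
\item[(P1)] We have $q(1)=1$, and there is a Carnot--Carath\'eodory metric $d_0$ on $N$ with
$$\max_{x,y\in B_\Gamma(1,n)}|d_\Gamma(x,y)-d_0(q(x),q(y))|=o(n).$$
For every $z\in N$ there are $x_n\in\Gamma$ with $x_n\leadsto z$.
\item[(P2)] If $x_n\leadsto z$ and $y_n\leadsto z'$ in $\Gamma$, then $x_ny_n\leadsto zz'$.
\item[(P3)] For $g\in\Gamma$ and $s>0$ we have $g^{\lfloor sn\rfloor}\leadsto\exp(s\bar g)$, where $\bar g$ is the image of $g$ in $\m$. These images form a lattice in $\m$.
\item[(P4)] A $d_0$-Lipschitz curve $\gamma$ is horizontal, and for a.e.\ $t$,
$$d_0\big(\gamma(t+h),\gamma(t)\exp(h\dot\gamma(t))\big)=o(h)\qquad(h\to0).$$
\end{itemize}
We also use the ergodic theorem for balls in groups of polynomial growth \cite[\S5]{Ne}.
\begin{itemize}
\item[(E)] Let $(f(x))_{x\in\Gamma}$ be a nonnegative, integrable, stationary and ergodic process. Its averages over $B_\Gamma(1,n)$ converge a.s.\ to $\E f(1)$. Their supremum $f^*$ satisfies $P(f^*>\lambda)\leq C\,\E f(1)/\lambda$, where $C$ does not depend on $f$.
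\end{itemize}
An $H$-equivariant process indexed by $\Gamma$ has a $\Gamma$-invariant ergodic law, so (E) applies to it.

\begin{lem}\label{lem:dense}
Let $A$ be an equivariant random subset of $V$ that is nonempty with positive probability. Then a.s.
$$\liminf_n n^{-D}|A\cap B(o,n)|>0\qquad\text{and}\qquad\max_{x\in B(o,n)}d(x,A)=o(n).$$
The same holds for subsets of $\Gamma$. In particular a.s., for every $z\in N$, there are $x_n\in A$ with $x_n\leadsto z$.
\end{lem}

\begin{proof}
Replacing $A$ by $\pi(A)$, we may assume $A\subset\Gamma$. By invariance $P(1\in A)>0$, so (E) gives the first claim. In particular $A$ is a.s.\ nonempty, and $P(d_\Gamma(1,A)>r)\to0$ as $r\to\infty$.

Fix $0<\eps<1$ and $r$. Suppose that $d_\Gamma(x,A)>\eps n$ for some $x\in B_\Gamma(1,n)$, with $n>2r/\eps$. Then all points of $B_\Gamma(x,\eps n/2)$ are at distance more than $r$ from $A$, and they make up a fraction at least $c\eps^D$ of $B_\Gamma(1,2n)$. If $r$ is chosen with $P(d_\Gamma(1,A)>r)<c\eps^D$, then by (E) this happens for finitely many $n$ only.
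\end{proof}

\subsection{Reduction to a bi-Lipschitz metric}

\begin{lem}\label{lem:reg}
Suppose that an IRM satisfies {\rm (L)}. There are constants $0<a<b$ and an equivariant random metric $\sigma_\omega$ on $\Gamma$ such that a.s.\ $ad_\Gamma\leq\sigma_\omega\leq bd_\Gamma$ and
\begin{equation}\label{eq:reg}
\max_{u,v\in W\cap B(o,n)}|d_\omega(u,v)-\sigma_\omega(\pi u,\pi v)|=o(n).
\end{equation}
\end{lem}

\begin{proof}
The lower and upper limits of $d_\omega(u,v)/d_\Gamma(\pi u,\pi v)$, as $v\to\infty$ in $W$, do not depend on $u\in W$. They are therefore $H$-invariant, hence constant. By (L) they lie in some interval $(a,b)$ with $a>0$. Call $u\in W$ \emph{good} if
$$ad_\Gamma(\pi u,\pi v)-K\leq d_\omega(u,v)\leq bd_\Gamma(\pi u,\pi v)+K\qquad\text{for all }v\in W.$$
Every $u\in W$ is good for some $K$. We can thus fix a deterministic $K$ for which good vertices exist with positive probability.

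Give length $b$ to the edges of the Cayley graph of $\Gamma$. For each pair of good vertices $u,v$, add a shortcut of length $d_\omega(u,v)+K$ between $\pi u$ and $\pi v$. Let $\sigma_\omega$ be the resulting path metric. It is equivariant, and $ad_\Gamma\leq\sigma_\omega\leq bd_\Gamma$.

Let $u,v$ be good, and consider a route from $\pi u$ to $\pi v$ that uses the shortcuts $(u_1,v_1),\dots,(u_m,v_m)$ in this order. Put $v_0=u$ and $u_{m+1}=v$. Since $bd_\Gamma(\pi v_i,\pi u_{i+1})\geq d_\omega(v_i,u_{i+1})-K$, the length of the route is at least
$$\sum_{i=0}^m\big(d_\omega(v_i,u_{i+1})-K\big)+\sum_{i=1}^m\big(d_\omega(u_i,v_i)+K\big)\geq d_\omega(u,v)-K.$$
Hence $|\sigma_\omega(\pi u,\pi v)-d_\omega(u,v)|\leq K$ for good $u,v$.

By Lemma \ref{lem:dense}, each $u\in W\cap B(o,n)$ has a good vertex $u'$ with $d(u,u')=o(n)$, uniformly in $u$. Since $u'$ is good, $d_\omega(u,u')=o(n)$. Also $\sigma_\omega(\pi u,\pi u')=o(n)$, and \eqref{eq:reg} follows.
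\end{proof}

\subsection{Identification of the limit}

Let $\sigma$ be a metric on $\Gamma$ with $ad_\Gamma\leq\sigma\leq bd_\Gamma$. A metric $\rho$ on $N$ is a \emph{limit} of $\sigma$ if, along some sequence of integers $n\to\infty$,
$$\sigma(x_n,y_n)/n\to\rho(z,z')\qquad\text{whenever }x_n\leadsto z,\ y_n\leadsto z'.$$
By (P1) and a diagonal extraction over a countable dense subset of $N$, every sequence of scales has a subsequence along which a limit exists. Every limit satisfies $ad_0\leq\rho\leq bd_0$. If all limits equal $d_\varphi$, compactness of the balls of $N$ gives
\begin{equation}\label{eq:unif}
\max_{x,y\in B_\Gamma(1,n)}|\sigma(x,y)-d_\varphi(q(x),q(y))|=o(n).
\end{equation}

\begin{prop}\label{prop:limit}
Let $\sigma_\omega$ be an equivariant random metric on $\Gamma$ with $ad_\Gamma\leq\sigma_\omega\leq bd_\Gamma$. There is a deterministic norm $\varphi$ on $\m$ such that a.s., for every limit $\rho$ of $\sigma_\omega$, the length metric induced by $\rho$ is $d_\varphi$.
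\end{prop}

\begin{proof}
Fix $g\in\Gamma$. By Kingman's theorem, $\sigma_\omega(x,xg^m)/m$ converges a.s.\ for every $x\in\Gamma$. By (P1)--(P3) we have $d_\Gamma(g^m,xg^m)=o(m)$, so the limit does not depend on $x$. By ergodicity it is a constant $\tau(g)$.

Given $\eps>0$, for $m_0$ large the equivariant set
$$A=\{x\in\Gamma:\ |\sigma_\omega(x,xg^m)-m\tau(g)|\leq\eps m\text{ for all }m\geq m_0\}$$
is nonempty with positive probability. We work on the event that Lemma \ref{lem:dense} holds for these sets, for all $g$ and all rational $\eps$.

Let $\rho$ be a limit, $z\in N$ and $s>0$. Choose $x_n\in A$ with $x_n\leadsto z$. Then $x_ng^{\lfloor sn\rfloor}\leadsto z\exp(s\bar g)$, so $|\rho(z,z\exp(s\bar g))-s\tau(g)|\leq\eps s$. As $\eps$ is arbitrary, $\rho(z,z\exp(s\bar g))=s\tau(g)$. The vectors $s\bar g$ are dense in $\m$ and $\rho$ is continuous. Hence
\begin{equation}\label{eq:lines}
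\rho(z,z\exp\xi)=\varphi(\xi)\qquad(z\in N,\ \xi\in\m),
\end{equation}
where $\varphi$ is positively homogeneous and depends neither on $\omega$ nor on $\rho$.

The function $\varphi$ is even and positive away from $0$, because $\rho$ is a metric. It is subadditive: by \eqref{eq:lines}, the point $(\exp(\xi/m)\exp(\xi'/m))^m$ is within $\rho$-distance $\varphi(\xi)+\varphi(\xi')$ of $1$, and it converges to $\exp(\xi+\xi')$. Thus $\varphi$ is a norm.

Finally, the Lipschitz curves for $\rho$, $d_0$ and $d_\varphi$ are the same. For such a curve $\gamma$, (P4) and \eqref{eq:lines} give $\rho(\gamma(t),\gamma(t+h))/|h|\to\varphi(\dot\gamma(t))$ for a.e.\ $t$. The length of a Lipschitz curve is the integral of its speed \cite[\S2.7]{BBI}, so the $\rho$-length of $\gamma$ is $\int\varphi(\dot\gamma)$.
\end{proof}

\subsection{Midpoints}

The next lemma will give (M) for FPP.

\begin{lem}\label{lem:mid}
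Let $d_\omega$ be the FPP distance of ergodic weights in $[0,\infty]$, and suppose that its restriction to $W$ is an IRM satisfying {\rm (L)}. Assume that a.s.
\begin{enumerate}
\item for $u\in W$, $\liminf d_\omega(u,x)/d(u,x)>0$ as $x\to\infty$ in $V$;
\item the largest diameter of an $\infty$-open path in $B(o,n)\setminus W$ is $o(n)$.
\end{enumerate}
Then {\rm (M)} holds.
\end{lem}

\begin{proof}
Fix $u\in W$, let $v\in W$, and put $n=d(u,v)$. By (L), $d_\omega(u,v)$ is of order $n$. Take a path from $u$ to $v$ of weight at most $d_\omega(u,v)+1$. By (1) it stays in $B(o,O(n))$. By (2) its successive visits to $W$ are at $d$-distance $o(n)$ from each other, hence at $d_\omega$-distance $o(n)$ by \eqref{eq:reg}. One of these visits $w$ therefore satisfies $d_\omega(u,w)=\frac12d_\omega(u,v)+o(n)$. Since $d_\omega(u,w)+d_\omega(w,v)\leq d_\omega(u,v)+1$, this proves (M).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
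Assume (L) and (M). Take $\sigma_\omega$ from Lemma \ref{lem:reg} and $\varphi$ from Proposition \ref{prop:limit}. By \eqref{eq:reg} and \eqref{eq:unif}, it suffices to show that a.s.\ every limit $\rho$ of $\sigma_\omega$ is a length metric.

Fix a rational $\eps>0$. Let $A$ be the set of $u\in W$ such that, for every $v\in W$ with $d(u,v)\geq m$, some $w\in W$ satisfies
$$\max\{d_\omega(u,w),d_\omega(w,v)\}\leq(\tfrac12+\eps)\,d_\omega(u,v).$$
By (M), Lemma \ref{lem:dense} applies to $A$ if $m$ is large. Given $z\neq z'$, choose $u_n\in A$ and $v_n\in W$ with $u_n\leadsto z$ and $v_n\leadsto z'$, and let $w_n$ be as above. For a fixed $u\in W$ we have $d_\omega(u,w_n)=O(n)$, so $|w_n|=O(n)$ by (L). Along a subsequence $w_n\leadsto z''$, and \eqref{eq:reg} gives
$$\max\{\rho(z,z''),\rho(z'',z')\}\leq(\tfrac12+\eps)\rho(z,z').$$
A complete metric space with approximate midpoints is a length space \cite[\S2.4]{BBI}, as required.

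Conversely, \eqref{eq:shape} and (P1) imply (L). For (M), take a sequence $v_n\in W$ with $|v_n|=n$ and extract so that $v_n\leadsto z$. By Lemma \ref{lem:dense} there are $w_n\in W$ with $w_n\leadsto z''$, where $z''$ is a $d_\varphi$-midpoint of $1$ and $z$. By \eqref{eq:shape}, these $w_n$ witness (M) along the subsequence, which suffices.

The last assertion is Lemma \ref{lem:mid} with $W=V$.
\end{proof}

\section{Percolation estimates}

In this section and the next, the weights are i.i.d.\ with law $\nu$.

\subsection{The linear lower bound}

The following argument is standard; compare \cite{Ke,Go}.

\begin{lem}\label{lem:lower}
If $\nu(\{0\})<p_c$, then a.s.\ $\liminf_{x\to\infty}d_\omega(u,x)/d(u,x)>0$ for every $u\in V$.
\end{lem}

\begin{proof}
We may take $u=o$. Choose $a>0$ with $\nu([0,a])<p_c$, and let $\leftrightarrow$ denote connection by $a$-open edges. In the subcritical phase, $P(o\leftrightarrow S(o,n))$ decays exponentially \cite{AV}. As the growth is polynomial, there is $\lambda>0$ with
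$$\Sigma:=\sum_ye^{\lambda|y|}P(o\leftrightarrow y)<\infty.$$
A self-avoiding path with exactly $j$ edges of weight greater than $a$ splits into $j+1$ disjoint $a$-open paths. By the BK inequality, the probability that such a path joins $o$ to $S(o,n)$ is at most $e^{-\lambda n}\Sigma^{j+1}(ke^\lambda)^j$. For small $c>0$, the sum of these bounds over $j\leq cn$ is exponentially small in $n$. By the Borel--Cantelli lemma, $d_\omega(o,x)\geq ac|x|$ for all but finitely many $x$.
\end{proof}

\subsection{Local uniqueness and the linear upper bound}

From now on, until the end of \S\ref{sec:iid}, we assume $D\geq2$. Our input from supercritical percolation is the following.

\begin{thmm}[Contreras--Martineau--Tassion {\cite[Proposition 1.3]{CMT}}]
Let $p>p_c$. For all large $n$, with $P_p$-probability at least $1-e^{-\sqrt n}$, the ball $B(o,n/10)$ is connected to the boundary of $B(o,n)$, and at most one cluster of the configuration restricted to $B(o,n/2)$ meets both $B(o,n/5)$ and the boundary of $B(o,n/2)$.
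\end{thmm}

For an integer $r\geq1$, a \emph{crossing at $(x,r)$} is a path in $B(x,6r)$ from $B(x,2r)$ to $S(x,6r)$. Let $t\in[0,\infty]$ be such that the $t$-open edges are supercritical. Let $G_t(x,r)$ be the event that
\begin{itemize}
\item some $t$-open path joins $B(x,r)$ to $S(x,10r)$, and
\item any two $t$-open crossings at $(x,r)$ are joined by a $t$-open path in $B(x,6r)$.
\end{itemize}
This event depends only on the edges in $B(x,10r)$. By the theorem with $n=10r$, it fails with probability at most $e^{-\sqrt r}$ when $r$ is large.

Let $R_t(x)$ be the least $r\geq2$ such that $G_t(x,r')$ holds for all $r'\geq r$. Its tail decays faster than any power. For $r\geq R_t(x)$, the path provided by $G_t(x,r)$ contains crossings at both $(x,r)$ and $(x,r+1)$. All these paths therefore lie in one infinite cluster, which gives:
\begin{itemize}
\item[(U)] If $r\geq R_t(x)$, then $\CC_t$ meets $B(x,r)$ and contains every $t$-open crossing at $(x,r)$. Any two vertices of $\CC_t\cap B(x,2r)$ are joined by a $t$-open path in $B(x,6r)$.
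\end{itemize}

The next lemma also follows from the stronger estimate of Gorski and Procaccia \cite[Theorem 1]{GP}. The form that we need has a short proof.

\begin{lem}\label{lem:upper}
Let $M<\infty$ with $\nu([0,M])>p_c$. A.s., for every $u\in\CC_M$, we have $\limsup d_\omega(u,v)/d(u,v)<\infty$ as $v\to\infty$ in $\CC_M$.
\end{lem}

\begin{proof}
Write $R=R_M$ and $G=G_M$. Fix vertices $u,v$ and a $d$-geodesic $u=x_0,\dots,x_m=v$. If $u,v\in\CC_M$, choose $y_i\in\CC_M\cap B(x_i,R(x_i))$ with $y_0=u$ and $y_m=v$. Apply (U) at whichever of $x_i,x_{i+1}$ has the larger value of $R$. It shows that $y_i$ and $y_{i+1}$ are joined by an $M$-open path with at most $C(R(x_i)^D+R(x_{i+1})^D)$ edges. Thus $d_\omega(u,v)\leq CM\sum_iR(x_i)^D$. Moreover
$$\sum_iR(x_i)^D\leq2^D(m+1)+\sum_{r\geq2}(r+1)^DN_r,$$
where $N_r$ is the number of $i$ for which $G(x_i,r)$ fails.

Put $\eps_r=P(G(o,r)^c)$. The events $G(x_i,r)$ are independent when $i$ runs over a residue class modulo $21r$. By Hoeffding's inequality, $N_r\leq(m+1)\eps_r+21rm^{2/3}$, except with probability at most $21re^{-m^{1/3}}$. We use this for $r\leq(\log m)^3$. For larger $r$, all the $N_r$ vanish, except with probability at most $(m+1)\sum_{r>(\log m)^3}e^{-\sqrt r}$.

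Hence $\sum_iR(x_i)^D\leq Cm$, outside an event whose probability decays faster than any power of $m$. These probabilities are summable over $v$, and the Borel--Cantelli lemma concludes.
\end{proof}

\subsection{Two renormalisation arguments}

Take a maximal $r$-separated subset of $B(x,400r)$. Its cardinality is bounded independently of $x$ and $r$. A crossing at $(x,100r)$ visits both $S(x,300r)$ and $S(x,400r)$, and so passes within distance $r$ of two distant points of this subset. We obtain a constant $\Lambda\geq1$ with the following property.
\begin{itemize}
\item[(R)] For all $x$ and $r$, there is a list of at most $\Lambda$ pairs $y,y'\in B(x,400r)$, with $d(y,y')\geq98r$, such that each crossing at $(x,100r)$ contains crossings at $(y,r)$ and at $(y',r)$ for some pair in the list.
\end{itemize}

\begin{lem}\label{lem:critical}
If $\nu(\{0\})\geq p_c$, then for every $r$ there is a $0$-open crossing at $(o,r)$ with probability at least $1/(2\Lambda)$.
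\end{lem}

\begin{proof}
Let $h_p(r)$ be the probability of an open crossing in percolation with parameter $p$. By (R) and independence, $h_p(100r)\leq\Lambda h_p(r)^2$. If $h_p(r)<1/(2\Lambda)$, then $p<1$, and by continuity the same inequality holds for some $p'>p$. Then $h_{p'}(100^jr)\to0$, so there is no infinite cluster at $p'$. Hence $p<p_c$.
\end{proof}

The second argument shows that long paths of finite weight cannot avoid $\CC_M$, however heavy the tail of $\nu$ is.

\begin{lem}\label{lem:holes}
Suppose that $\nu([0,\infty))>p_c$. For all large $M$, a.s.\ the largest diameter of an $\infty$-open path in $B(o,n)\setminus\CC_M$ is $o(n)$.
\end{lem}

\begin{proof}
Fix $M_0<\infty$ with $\nu([0,M_0])>p_c$, and let $M\geq M_0$. Call a crossing at $(x,r)$ \emph{anchored} if an $M$-open path in $B(x,6r)$ joins it to an $M_0$-open path in $B(x,6r)$ of diameter at least $r$. Let $h(r)$ be the probability that some $\infty$-open crossing at $(x,r)$ is not anchored. This event depends only on the edges in $B(x,6r)$.

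Let $F(x,r)$ be the event that $R_{M_0}(z)\leq r/12$ for all $z\in B(x,600r)$. The probability $\eta(r)$ of its complement does not depend on $M$, and decays faster than any power of $r$. On $F(x,r)$, an $M_0$-open path in $B(x,600r)$ of diameter at least $r$ contains a crossing at $(z,R_{M_0}(z))$, for any of its vertices $z$. By (U) it lies in $\CC_{M_0}$.

Suppose that $F(x,r)$ holds and that a crossing at $(x,100r)$ contains an anchored crossing at $(y,r)$, where $y\in B(x,400r)$. The $M_0$-open path anchoring the latter lies in $\CC_{M_0}\cap B(x,406r)$. It is therefore joined to $S(x,600r)$ by an $M_0$-open path in $B(x,600r)$, of diameter at least $100r$. So the large crossing is anchored too. By (R) and independence,
\begin{equation}\label{eq:renorm}
h(100r)\leq\Lambda h(r)^2+\eta(r).
\end{equation}

If $G_\infty(x,r)$ and $G_{M_0}(x,r)$ hold, and all finite weights in $B(x,6r)$ are at most $M$, then every $\infty$-open crossing at $(x,r)$ is anchored. We can therefore choose first $r_0$ and then $M$ so large that, with $r_j=100^jr_0$,
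$$h(r_0)\leq\frac1{4\Lambda}\qquad\text{and}\qquad\eta(r_j)\leq\frac{2^{-j-4}}{\Lambda}\quad(j\geq0).$$
By induction, \eqref{eq:renorm} gives $h(r_j)\leq2^{-j-2}/\Lambda$.

Fix an integer $L$, and cover $B(o,Lr_j)$ by a number of balls $B(y,r_j)$ that is bounded in $j$. By the Borel--Cantelli lemma, a.s.\ for all large $j$ and all these $y$, the event $F(y,r_j)$ holds and every $\infty$-open crossing at $(y,r_j)$ is anchored. Such a crossing then meets $\CC_M$. Every path in $B(o,Lr_j)$ of diameter greater than $12r_j$ contains a crossing at some $(y,r_j)$. So for $Lr_{j-1}<n\leq Lr_j$, the diameter in the statement is at most $12r_j\leq1200n/L$. Since $L$ is arbitrary, the lemma follows.
\end{proof}

\section{Independent weights: proofs of Theorems \ref{thm:Heis}, \ref{thm:main} and \ref{thm:nomoment}}\label{sec:iid}

\subsection{The shape theorem without moments}

\begin{proof}[Proof of Theorem \ref{thm:nomoment}]
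Take $M$ large and $W=\CC_M$. Lemmas \ref{lem:lower} and \ref{lem:upper} give (L). Lemmas \ref{lem:lower} and \ref{lem:holes} are the hypotheses of Lemma \ref{lem:mid}, which gives (M). By Theorem \ref{thm:criterion}, the shape theorem holds on $\CC_M$.

It then holds with the same norm on $\CC_{M'}\subset\CC_M$, for all $M'\leq M$ with $\nu([0,M'])>p_c$. By Lemma \ref{lem:dense}, the validity of \eqref{eq:shape} on any one of these sets determines $d_\varphi$. So the limit does not depend on $M$.

Each vertex of $\CC_\infty$ is joined to $\CC_{M'}$ by a finite path of finite weights. Hence $\CC_M$ increases to $\CC_\infty$ as $M\to\infty$. By (E), the upper density of $\CC_\infty\setminus\CC_M$ in the balls $B(o,n)$ tends to $0$ as $M\to\infty$. This gives the last assertion.
\end{proof}

\subsection{The moment condition}

Put $\bar\nu(t)=\nu((t,\infty))$, the mass of the \emph{finite} weights exceeding $t$. Since $P(t<Y<\infty)=(\bar\nu(t)+\nu(\{\infty\}))^k-\nu(\{\infty\})^k$, we have
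\begin{equation}\label{eq:Y}
\begin{cases}
P(t<Y<\infty)=\bar\nu(t)^k&\text{if }\nu(\{\infty\})=0,\\
c\bar\nu(t)\leq P(t<Y<\infty)\leq k\bar\nu(t)&\text{otherwise.}
\end{cases}
\end{equation}
Fix $M<\infty$ with $\nu([0,M])>p_c$. Let $\FF$ be the $\sigma$-algebra that records, for each edge, whether its weight lies in $[0,M]$, in $(M,\infty)$ or in $\{\infty\}$. The clusters $\CC_M,\CC_\infty$ and the radii $R_M,R_\infty$ are $\FF$-measurable. Given $\FF$, the weights are independent, and
\begin{equation}\label{eq:cond}
P(t<\omega(e)<\infty\mid\FF)\leq C\bar\nu(t)\qquad(t\geq M).
\end{equation}

We need the following version of Mader's theorem \cite{Ma}, whose proof we recall.

\begin{lem}\label{lem:Mader}
Any two vertices of $X$ are joined by $k$ edge-disjoint paths.
\end{lem}

\begin{proof}
Since $D\geq2$, the graph has one end. By Menger's theorem, it suffices to show that the edge boundary of a finite nonempty set $A$ satisfies $|\partial A|\geq k$. Among the sets minimising $|\partial A|$, choose one of least cardinality. If $g$ is an automorphism and $gA$ meets $A$, then
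$$|\partial(A\cap gA)|+|\partial(A\cup gA)|\leq2|\partial A|.$$
So $A\cap gA$ is a minimiser, and $gA=A$. The stabiliser of $A$ is therefore transitive on $A$, and all vertices of $A$ have the same number $j\geq1$ of neighbours outside $A$. As $|A|\geq k-j+1$, we get $|\partial A|\geq j(k-j+1)\geq k$.
\end{proof}

\begin{lem}\label{lem:access}
Suppose that $\E[Y^D;Y<\infty]<\infty$. Then a.s.\ each $x\in\CC_\infty$ has a vertex $x^*\in\CC_M$ such that $d(x,x^*)+d_\omega(x,x^*)=o(|x|)$ as $x\to\infty$.
\end{lem}

\begin{proof}
For $x\in\CC_\infty$, let $Z(x)$ be the minimum of $d_\omega(x,y)$ over $y\in\CC_M\cap B(x,R_M(x))$, and let $x^*$ attain it. Put $Z(x)=0$ for other $x$. We claim that $\E Z(x)^D<\infty$. Choose some $y\in\CC_M\cap B(x,R_M(x))$ in an $\FF$-measurable way.

Suppose first that $\nu(\{\infty\})=0$. By Lemma \ref{lem:Mader} and transitivity, there is $L$ such that any adjacent $u,v$ are joined by $k$ edge-disjoint paths with at most $L$ edges each. If $d_\omega(u,v)>Lt$, each of these paths has an edge of weight greater than $t$. By \eqref{eq:cond},
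$$P(d_\omega(u,v)>Lt\mid\FF)\leq C\bar\nu(t)^k\qquad(t\geq M).$$
By \eqref{eq:Y}, $\E[d_\omega(u,v)^D\mid\FF]\leq C$. Minkowski's inequality along a $d$-geodesic from $x$ to $y$ gives $\E[Z(x)^D\mid\FF]\leq CR_M(x)^D$.

Suppose next that $\nu(\{\infty\})>0$, and let $r=\max\{R_M(x),R_\infty(x)\}$. If $x\in\CC_\infty$, then by (U) we can choose, $\FF$-measurably, an $\infty$-open path from $x$ to $y$ with at most $Cr^D$ edges. By \eqref{eq:Y} and \eqref{eq:cond}, its weights have conditional $D$-th moments bounded by a constant. Hence $\E[Z(x)^D\mid\FF]\leq Cr^{D^2}$.

The radii have moments of all orders, so the claim holds in both cases. The variables $T(x)=Z(x)+R_M(x)$ are identically distributed. Therefore, for each $\eps>0$,
$$\sum_xP(T(x)>\eps|x|)\leq\E|B(o,T(o)/\eps)|\leq C\,\E(1+T(o)/\eps)^D<\infty,$$
and the Borel--Cantelli lemma gives $T(x)=o(|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
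\emph{Sufficiency.} By Lemma \ref{lem:access} and (P1), replacing $x,y\in\CC_\infty\cap B(o,n)$ by $x^*,y^*$ changes both terms in \eqref{eq:shape} by $o(n)$, uniformly. Theorem \ref{thm:nomoment} then gives the shape theorem on $\CC_\infty$.

\emph{Necessity of $\nu(\{0\})<p_c$.} If $\nu(\{0\})\geq p_c$, Lemma \ref{lem:critical} shows that with positive probability there is a $0$-open crossing at $(o,r)$ for infinitely many $r$. By (U), it lies in $\CC_\infty$ once $r\geq R_\infty(o)$. Its endpoints $x,y\in B(o,6r)$ satisfy $d(x,y)\geq4r$ and $d_\omega(x,y)=0$. This is incompatible with \eqref{eq:shape} and (P1).

\emph{Necessity of the moment condition.} Suppose that $\nu(\{0\})<p_c$ and $\E[Y^D;Y<\infty]=\infty$. In particular $\bar\nu(M)>0$. Call a vertex $x$ \emph{pendant} if
\begin{itemize}
\item it has a neighbour $x'\in\CC_M$ with $M<\omega(xx')<\infty$, and
\item its other edges have weights in $(M,\infty)$ if $\nu(\{\infty\})=0$, and infinite weights otherwise.
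\end{itemize}
For some neighbour of $o$, there is positive probability that it is joined to infinity by an $M$-open path avoiding $o$. This event is independent of the edges at $o$, so $o$ is pendant with positive probability. By Lemma \ref{lem:dense}, we can choose $\FF$-measurably pairwise non-adjacent pendant vertices $x_1,x_2,\dots$, with neighbours $x_i'$ as above, such that $|x_i|=O(i^{1/D})$.

Let $Y_i$ be the least weight at $x_i$. Given $\FF$, the weights at different $x_i$ are independent. By \eqref{eq:Y}, for $t\geq M$,
$$P\big(\omega(x_ix_i')=Y_i>t\mid\FF\big)\geq k^{-1}P(t<Y<\infty).$$
For every $j$, the series $\sum_iP(ji^{1/D}<Y<\infty)$ diverges. By the second Borel--Cantelli lemma, a.s.\ there is a subsequence along which $\omega(x_ix_i')=Y_i$ and $Y_i/|x_i|\to\infty$.

Let $u\in\CC_\infty$. By Theorem \ref{thm:nomoment}, $d_\omega(u,x_i')=O(|x_i|)$. So along the subsequence $d_\omega(u,x_i)=(1+o(1))Y_i$, and (L) fails. Moreover, for $n=\lceil Y_i\rceil$ and the metric $d_\omega/n$, the vertex $x_i$ is at distance $1+o(1)$ from $u$, and at distance at least $1-o(1)$ from every other vertex. Convergence to a geodesic space would provide a vertex at distance $\frac12+o(1)$ from $x_i$. So there is no such convergence.
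\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Heis}]
Statement (1) says that $d_\omega(1,x)/d_{cc}(1,x)\to1$. It follows from the shape theorem on $V$. It also implies (L), and hence the shape theorem by Theorem \ref{thm:criterion}. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Stationary weights: proof of Theorem \ref{thm:Lorentz}}

\subsection{A maximal inequality}

The following adapts the maximal inequality of Boivin and Derriennic \cite{BD} for cocycles over $\Z^D$.

\begin{prop}\label{prop:Lorentz}
Let $d_\omega$ be an IRM on $W=V$ such that
$$\int_0^\infty P(d_\omega(u,v)>t)^{1/D}dt<\infty$$
for all adjacent $u,v$. Then a.s.\ $\limsup_{v\to\infty}d_\omega(o,v)/|v|<\infty$.
\end{prop}

\begin{proof}
For $x\in\Gamma$ put
$$f(x)=\max_{\pi v=x}d_\omega(o,v),\qquad F(x)=\max\{d_\omega(v,v'):\pi v=x,\ d_\Gamma(x,\pi v')\leq1\}.$$
Then $|f(x)-f(x')|\leq F(x)$ when $d_\Gamma(x,x')=1$. The process $F$ is equivariant, and $F(1)$ is at most a finite sum of distances between adjacent vertices. Hence $\int_0^\infty P(F(1)>t)^{1/D}dt<\infty$. We must show that $\max_{B_\Gamma(1,n)}f=O(n)$. If $D=1$, this follows from (E) and the bound $\max_{B_\Gamma(1,n)}f\leq f(1)+\sum_{B_\Gamma(1,n)}F$. Assume now that $D\geq2$.

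Let $B,B'\subset B_\Gamma(z,r)$ have cardinality at least $cr^D$, and let $f_B,f_{B'}$ be the means of $f$ on them. Telescoping along a geodesic word for each $w$ gives
$$|f_B-f_{B'}|\leq Cr^{-2D}\sum_{w\in B_\Gamma(1,2r)}\ \sum_{y\in B_\Gamma(z,r)}|f(y)-f(yw)|\leq Cr^{1-D}\sum_{B_\Gamma(z,3r)}F.$$
Let $x\in B_\Gamma(1,n)$ and $n\leq2^J<2n$. For $z=1$ and $z=x$, apply this inequality along the chain $\{z\},B_\Gamma(z,1),B_\Gamma(z,2),\dots,B_\Gamma(z,2^J)$. Then compare the two largest balls inside $B_\Gamma(1,2^{J+1})$. We obtain
$$|f(x)-f(1)|\leq C\sum_{z\in\{1,x\}}\sum_{j=0}^{J+1}2^{j(1-D)}\sum_{B_\Gamma(z,3\cdot2^j)}F.$$
All these balls lie in $B_\Gamma(1,13n)$. Let $m_t$ be the number of points of $B_\Gamma(1,13n)$ at which $F>t$. Writing $F=\int_0^\infty1_{F>t}\,dt$, we get
$$|f(x)-f(1)|\leq C\int_0^\infty\sum_{j\geq0}2^{j(1-D)}\min\{m_t,C2^{jD}\}\,dt\leq C\int_0^\infty m_t^{1/D}dt.$$
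Let $F_t^*$ be the maximal function of $1_{F>t}$, so that $m_t\leq Cn^DF_t^*$. Since $1/D<1$, integrating the weak type inequality in (E) gives $\E(F_t^*)^{1/D}\leq CP(F(1)>t)^{1/D}$. Thus $\int_0^\infty(F_t^*)^{1/D}dt$ is a.s.\ finite. It does not depend on $n$, so the proof is complete.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:Lorentz}]
If the integral is finite, then Proposition \ref{prop:Lorentz} and the bound $d_\omega\geq ad$ give (L), and Theorem \ref{thm:criterion} applies.

Suppose that it is infinite, and put $p_i=\nu((2^i,\infty))$. The $p_i$ are positive and decrease to $0$, and $\sum_{i\geq0}2^ip_i^{1/D}=\infty$. Choose finite intervals of integers $I_1<I_2<\cdots$ with
$$\sum_{i\in I_j}2^ip_i^{1/D}\geq j,\qquad\max_{i\in I_{j+1}}p_i\leq\tfrac12\min_{i\in I_j}p_i.$$
Fix a small $\theta\in(0,1)$. Choose integers $n_j\uparrow\infty$ so large that $\ell_i:=\lfloor\theta n_jp_i^{1/D}\rfloor\geq1$ for all $i\in I_j$.

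Declare each vertex to be a \emph{$j$-centre} with probability $n_j^{-D}$, independently over vertices and over $j$. Let $\omega'(e)$ be the supremum of $2^i$ over those $j$ and $i\in I_j$ for which $e$ lies in $B(x,\ell_i)$ for some $j$-centre $x$. Put $\omega'(e)=0$ if there are none. For $i\in I_j$,
$$P(\omega'(e)\geq2^i)\leq C\theta^D\Big(p_i+\sum_{j'>j}\max_{i'\in I_{j'}}p_{i'}\Big)\leq2C\theta^Dp_i\leq p_i,$$
provided $\theta$ is small enough. So $\omega'(e)$ is stochastically dominated by $\nu$. The quantile coupling, with an extra independent uniform variable on each edge, yields weights $\omega(e)\geq\omega'(e)$ of law $\nu$. They are an equivariant function of i.i.d.\ variables, hence ergodic.

Let $x$ be a $j$-centre. An edge from $S(x,m)$ to $S(x,m+1)$ has weight at least $\frac12\sum2^i$, the sum being over $i\in I_j$ with $\ell_i>m$. So a path from $x$ to the complement of $B(x,n_j)$ has weight at least
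$$\tfrac12\sum_{i\in I_j}2^i\ell_i\geq\tfrac14\theta jn_j.$$
The events that some $j$-centre $x$ satisfies $2n_j\leq|x|\leq4n_j$ are independent, and their probabilities are bounded below. So a.s.\ infinitely many of them occur. For these centres $d_\omega(o,x)\geq\theta j|x|/16$, and (L) fails.
\end{proof}

\section{Fluctuations along the centre: proof of Theorem \ref{thm:centre}}

We place cheap vertical paths at a sparse sequence of scales. Multiscale families of cheap paths were used to prescribe limit shapes in \cite{HM,AG}, and vertical shortcuts were used to build deterministic metrics on $\HH(\R)$ in \cite{LLR}. Recall that every element of $\HH(\Z)$ is uniquely of the form $\ga^i\gb^j\gc^m$, and that its word length is comparable to $|i|+|j|+\sqrt{|m|}$.

\subsection{The construction}

Let $n_0=0$, $n_1=2$ and $n_{j+1}=n_j^2$ for $j\geq1$. Fix a small $\eps>0$. For $j\geq1$, declare each vertex to be a \emph{$j$-seed} with probability $\eps n_j^{-4}$, all choices being independent.

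The \emph{$j$-helix} of $x$ is the path that starts at $x$ and reads the word $(\ga\gb\ga^{-1}\gb^{-1})^{n_j^2}$. It ends at $x\gc^{n_j^2}$. Its vertices have the form $x\gc^mw$, with $0\leq m\leq n_j^2$ and $|w|\leq3$. Its diameter is therefore at most $Ln_j$, for some constant $L\geq1$.

We \emph{keep} the $j$-helix of a $j$-seed $x$ if there is no other $j$-seed in $B(x,3Ln_j)$, and if it shares no vertex with the $i$-helix of an $i$-seed for any $i>j$. Kept helices are pairwise vertex-disjoint, and two kept $j$-helices are at distance at least $n_j$. Give weight $n_j^{-2}$ to the edges of the kept $j$-helices. Call all other edges \emph{ordinary}, and give them weight $1$. These weights are an equivariant function of i.i.d.\ variables, hence ergodic.

\begin{lem}\label{lem:helix}
There is $C_1\geq1$, independent of $j\geq0$ and of $\eps$, with the following property. If a path from $y$ to $y'$ uses $T$ ordinary edges, and otherwise only edges of kept helices of index at most $j$, then $d(y,y')\leq C_1(T+n_j)$.
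\end{lem}

\begin{proof}
The case $j=0$ is clear, so let $j\geq1$. We may assume that the path minimises $T$. Its maximal segments along helices are separated by ordinary edges, so there are at most $T+1$ of them. By minimality they lie on distinct helices. A segment of an $i$-helix represents an element $w\gc^m$ with $|w|\leq6$ and $|m|\leq n_i^2$, and $n_i^2\leq n_j$ when $i<j$. Let $J$ be the number of segments on $j$-helices. Since $\gc$ is central,
\begin{equation}\label{eq:helix}
d(y,y')\leq7(T+1)+C\sqrt{Jn_j^2+(T+1)n_j}.
\end{equation}
Apply this inequality, with $J=0$, to the subpath between two consecutive segments on $j$-helices. Its endpoints are at distance at least $n_j$, and it has at least one ordinary edge. It must therefore have at least $cn_j$ ordinary edges. Thus $J\leq1+CT/n_j$, and \eqref{eq:helix} gives the lemma.
\end{proof}

\subsection{The upper and lower limits}

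\begin{proof}[Proof of Theorem \ref{thm:centre}]
Let $|y|=n\geq1$, and let $j\geq0$ be maximal with $n_j\leq n/(2C_1)$. For $i>j$ we have $n<2C_1n_i$. If the $i$-helix of $x$ meets $B(1,n)$, then $x\in B(1,n+3)\gc^{-m}$ for some $0\leq m\leq n_i^2$. There are at most $Cn^2(n^2+n_i^2)\leq Cn^2n_i^2$ such $x$. Hence the probability that a kept helix of index greater than $j$ meets $B(1,n)$ is at most
$$C\eps\sum_{i>j}n^2/n_i^2\leq C\eps.$$
We fix $\eps$ so that this is at most $\frac12$. On the complementary event, apply Lemma \ref{lem:helix} to a path from $1$ to $y$, stopped when it first reaches $S(1,n)$. It has at least $n/(2C_1)$ ordinary edges. Thus
$$P\big(d_\omega(1,y)\geq|y|/(2C_1)\big)\geq\tfrac12.$$
This gives $\E d_\omega\geq d/(4C_1)$. It also shows that the upper limit in the theorem is at least $1/(2C_1)$ with probability at least $\frac12$. Since $\gc$ is central and the weights are at most $1$,
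\begin{equation}\label{eq:central}
|d_\omega(x,x\gc^m)-d_\omega(1,\gc^m)|\leq2|x|.
\end{equation}
So the upper limit is translation invariant, and by ergodicity it is a.s.\ positive.

Now fix $\theta\in(0,1)$. Let $A_j$ be the event that $B(1,4Ln_j)$ contains exactly one $j$-seed, and that this seed lies in $B(1,\theta n_j)$. These events are independent and their probabilities are bounded below, so infinitely many occur. For $i>j$, at most $Cn_i^2$ vertices have an $i$-helix that meets a given $j$-helix. The probability that $A_j$ occurs and the corresponding helix is not kept is therefore at most $C\sum_{i>j}n_i^{-2}$, which is summable in $j$.

So a.s., for infinitely many $j$, a kept $j$-helix starts in $B(1,\theta n_j)$. Its total weight is $4$, and \eqref{eq:central} gives $d_\omega(1,\gc^{n_j^2})\leq2\theta n_j+4$. Since $|\gc^{n_j^2}|\geq cn_j$ and $\theta$ is arbitrary, the lower limit is $0$.
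\end{proof}

\section{Remarks and questions}

\subsection{Linear growth}\label{sec:linear}

Let $D=1$, so that $p_c=1$. Let $\kappa$ be the least number of edges whose removal disconnects $X$; it may be smaller than $k$. For i.i.d.\ weights with law $\nu$ on $[0,\infty)$, \emph{the shape theorem holds if and only if $\nu(\{0\})<1$ and the minimum of $\kappa$ independent weights has finite mean.}

Indeed, under these conditions Menger's theorem gives $\E d_\omega(u,v)<\infty$ for adjacent $u,v$. Lemma \ref{lem:lower} and Proposition \ref{prop:Lorentz} then give (L), and Theorem \ref{thm:criterion} applies. Conversely, $\nu(\{0\})<1$ is clearly necessary. Let $F$ be a set of $\kappa$ edges separating two adjacent vertices $u,v$. Choose automorphisms $g_i$ such that the sets $g_iF$ are disjoint and $|g_iu|=O(i)$. The least weights $Y_i$ on $g_iF$ are i.i.d., and $d_\omega(g_iu,g_iv)\geq Y_i$. If they have infinite mean, then $\limsup Y_i/i=\infty$ and (L) fails.

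\subsection{The degenerate regime}

Let $D\geq2$ and $\E[Y^D;Y<\infty]<\infty$. If $\nu(\{0\})>p_c$, then Lemma \ref{lem:access} with $M=0$ shows that $\CC_\infty\cap B(o,n)$ has $d_\omega$-diameter $o(n)$. If $\nu(\{0\})=p_c$, Theorem \ref{thm:main} shows that the shape theorem fails, but we have not determined what replaces it. On the standard lattice $\Z^D$ the metric collapses in this case too \cite{Ke}. The proof uses the symmetries of the lattice to pass from one degenerate direction to all of them, and we do not know how to do without them.

\begin{conj}
If $D\geq2$, $\nu$ has bounded support and $\nu(\{0\})=p_c$, then a.s.\ $d_\omega(o,x)=o(|x|)$.
\end{conj}

\subsection{Speed of convergence}

Our arguments give no rate in \eqref{eq:shape}. Under an exponential moment, \cite{BT} bounds the fluctuations of $d_\omega$ around its mean in $B(o,n)$ by $O(\sqrt{n\log n})$, and the present results do not improve on this. It would be interesting to find the order of $\E d_\omega(1,\gc^m)-d_\varphi(1,\gc^m)$ in the Heisenberg group.

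\bigskip
\end{document}
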